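\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\vhi=\varphi

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\syl#1#2{{\rm Syl}_#1(#2)}
\def\Oh#1#2{{\bf O}^{#1}(#2)}
\def\sbs{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title[Height Zero in Principal Blocks]{A Short Proof of Brauer's Height Zero
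Conjecture for Principal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Malle--Navarro theorem on character degrees in
principal blocks, passing from simple groups to all finite groups by means of
one lemma on the fusion of $p$-elements.
\end{abstract}

\keywords{Brauer's Height Zero Conjecture, principal blocks, fusion}

\subjclass[2020]{20C20}

\maketitle

\section{Introduction}   \label{sec:intro}

According to the Height Zero Conjecture, which Brauer \cite{Br55} stated in
1955, the character degrees in a $p$-block decide whether its defect groups are
abelian. Kessar and Malle showed that abelian defect groups force all heights
to be zero \cite{KM13}, and obtained the converse for quasi-simple groups
\cite{KM17}. Malle and Navarro \cite{MN21} then proved the converse for the
principal block of every finite group, the case $p=2$ being due to
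Navarro--Tiep \cite{NT}. Their theorem is the subject of this note. Below,
$B_0(G)$ stands for the principal $p$-block of $G$.

\begin{thmA}
 For a finite group $G$ and a prime $p$, every $\chi\in\irr{B_0(G)}$ has degree
 prime to $p$ if and only if $G$ has abelian Sylow $p$-subgroups.
\end{thmA}

The whole conjecture has since been settled \cite{MNST,Ru}, and Theorem~A has
been strengthened in \cite{MRS} and \cite{AGNS}. These papers need further deep
results, such as the classification of $p$-exceptional linear groups or strong
forms of the McKay conjecture. The shortest earlier proof known to us is still
that of \cite{MN21}.
\medskip

Apart from textbook material and standard information on the finite simple
groups, we quote three theorems. All three are also inputs to \cite{MN21}.
\begin{enumerate}[\rm(I)]
 \item (It\^o--Michler \cite{Mi86}) If all irreducible characters of a finite
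  group have $p'$-degree, then it has a normal Sylow $p$-subgroup.
 \item (Kessar--Malle \cite{KM13}) If $G$ has abelian Sylow $p$-subgroups, then
  all characters in $\irr{B_0(G)}$ have $p'$-degree.
 \item (Kessar--Malle \cite{KM17}) The converse of (II) holds if $G$ is
  non-abelian simple.
\end{enumerate}
What we simplify is the step made in \cite{MN21}, from these results to the
converse of (II) for all finite groups. No result of \cite{MN21} or of later
work is used.
\medskip

The idea is to work with conjugacy classes instead of characters. If
$G=\Oh{p'}G$ and all degrees in $B_0(G)$ are prime to $p$, then $G$ fixes every
class of $p$-elements of every normal subgroup (Lemma~\ref{lem:fusion}). The
reduction to almost simple groups follows in a few lines. It no longer needs
the structure theorem for groups with abelian Sylow subgroups, the Alperin--Dade
theory, the Isaacs correspondence or Schreier's conjecture. For an almost simple
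group it is then enough, with the exception of some groups of types $A_1$ and
$A_2$, to find a class of $p$-elements of the socle that is moved by a field
automorphism. We do this by a power map argument. Dual groups, Sylow tori,
Lusztig series and their distribution into blocks are thus not needed outside
the quoted theorems.
\medskip

From \cite{MN21} we keep the overall plan, the application of (I) to the
quotient by $N\cent GQ$ (for which see also \cite[Lemma~3.1]{NT}), the case
division in Lemma~\ref{lem:list}, and the characters used in its case~(3). A
counterpart of Lemma~\ref{lem:field} for the dual group is proved there by a
different method. Testing the stability of a class of $p$-elements inside the
simply connected algebraic group is a known device; see for instance
\cite{GMT}. Nor is it new to pass from invariant characters of a block to
information on $p$-elements; compare \cite[Thm.~C and \S4]{MNST}.

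\section{Reduction to Almost Simple Groups}   \label{sec:red}

Fix a prime $p$, and a maximal ideal $\fp$ containing $p$ in the ring of
algebraic integers. For $\chi\in\irr G$ and a class $K=g^G$, let
$\omega_\chi(K)$ be the algebraic integer $|K|\chi(g)/\chi(1)$. We use three
facts from block theory.
\begin{enumerate}[\rm(B1)]
 \item By definition, $\chi\in\irr{B_0(G)}$ if and only if
  $\omega_\chi(K)\equiv|K|\pmod\fp$ for all classes $K$ of $G$.
 \item If $N\unlhd G$, then $\irr{B_0(G/N)}\sbs\irr{B_0(G)}$, and every
  $\theta\in\irr{B_0(N)}$ lies under some $\chi\in\irr{B_0(G)}$
  \cite[Ch.~7 and Thm.~9.4]{N}.
 \item If the $p$-elements $u,v\in G$ are not conjugate, then
  $\sum_{\chi\in\irr{B_0(G)}}\chi(u)\overline{\chi(v)}=0$ (block orthogonality,
  \cite[Cor.~5.11]{N}).
\end{enumerate}
Consider the condition
\begin{equation}
 p\nmid\chi(1)\quad\text{for all }\chi\in\irr{B_0(G)}.\tag{$*$}
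\end{equation}
In (B2), both $\theta(1)$ and the length of the $G$-orbit of $\theta$ divide
$\chi(1)$, by Clifford's theorem. Hence $(*)$ is inherited by quotients and by
normal subgroups. Moreover, if $G$ satisfies $(*)$ and $G/N$ is a $p$-group,
then $G$ fixes every character in $\irr{B_0(N)}$.

\begin{lem}   \label{lem:fusion}
 Suppose that $G=\Oh{p'}G$ satisfies $(*)$, and let $N\unlhd G$. Then $u^G=u^N$
 for every $p$-element $u\in N$.
\end{lem}

\begin{proof}
Choose $Q\in\syl pN$ containing $u$, and put $M=N\cent GQ$. By the Frattini
argument, $M\unlhd G$.

Let $\chi\in\irr{G/M}$ and let $K=g^G$ be a class of $G$. If $g\in M$, then
$\omega_\chi(K)=|K|$. If $g\notin M$, then $Q$ acts by conjugation on $K\cap gM$
without fixed points, because $\cent GQ\le M$. So $p$ divides $c=|K\cap gM|$.
Writing $\bar K$ for the class of $gM$ in $G/M$, we see that $|K|=c|\bar K|$ and
$\omega_\chi(K)=c\,\omega_\chi(\bar K)$ both lie in $\fp$. Thus
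$\irr{G/M}\sbs\irr{B_0(G)}$ by (B1). By $(*)$ and (I), the group $G/M$ has a
normal Sylow $p$-subgroup. As $G=\Oh{p'}G$, it is a $p$-group.

Consequently $G$ fixes every $\theta\in\irr{B_0(M)}$, and for $x\in G$ we get
$$\sum_{\theta\in\irr{B_0(M)}}\theta(u)\overline{\theta(u^x)}
  =\sum_{\theta\in\irr{B_0(M)}}|\theta(u)|^2\ge1.$$
By (B3), $u^x\in u^M$. Finally $u^M=u^N$, since $\cent GQ$ centralises $u$.
\end{proof}

\begin{thm}   \label{thm:red}
 Let $G$ have least order among the groups that satisfy $(*)$ and have
 non-abelian Sylow $p$-subgroups. Then $G=\Oh{p'}G$, and $G$ is almost simple
 with socle of order divisible by $p$.
\end{thm}

\begin{proof}
Let $P\in\syl pG$. By minimality, $G=\Oh{p'}G$, and every non-trivial normal
subgroup of $G$ contains $P'\ne1$. So $G$ has just one minimal normal subgroup
$N$, and $p$ divides $|N|$.

Suppose that $N$ is abelian. Then it is a $p$-group, and it is central by
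Lemma~\ref{lem:fusion}. Hence $|N|=p$ and $N=P'\le G'$. Let
$1\ne\lambda\in\irr N=\irr{B_0(N)}$. By (B2) there is $\chi\in\irr G$ of
$p'$-degree with $\chi_N=\chi(1)\lambda$. The linear character $\det\chi$
restricts to $\lambda^{\chi(1)}\ne1$ on $N$, contradicting $N\le G'$.

So $N$ is a direct product of isomorphic non-abelian simple groups. Let $S$ be
one of them, and let $1\ne u\in S$ be a $p$-element. By Lemma~\ref{lem:fusion},
$u^G=u^N\sbs S$. Therefore $S=\langle u^G\rangle\unlhd G$, and $N=S$. The normal
subgroup $\cent GN$ does not contain $N$, so it is trivial.
\end{proof}

\section{Almost Simple Groups}   \label{sec:as}

We take the following description from \cite[\S2.2 and Thm.~2.5.12]{GLS},
counting the Tits group as sporadic. A simple group of Lie type can be written
as $S=H/\zent H$ with $H=\bH^F$, where $\bH$ is a simple, simply connected
algebraic group in characteristic $r$, and $F$ is a Steinberg endomorphism. The
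standard Frobenius map $\vhi$ of $\bH$ commutes with $F$, and acts as
$t\mapsto t^r$ on an $F$-stable maximal torus $\bT$. We have $F^\delta=\vhi^f$,
where $\delta\in\{1,2,3\}$ is the order of the twist and $f$ is the order of
$\vhi$ in $\Out(S)$. This includes the Suzuki and Ree groups. Furthermore,
$$|\Out(S)|=df\gamma,$$
where $d=|\zent H|$ is the order of the normal subgroup of outer diagonal
automorphisms, $\gamma=6$ for $D_4(q)$, and $\gamma\le2$ otherwise. As usual,
$\PSL_k^\eps(q)$ is the linear group for $\eps=1$ and the unitary group for
$\eps=-1$.

The first lemma is essentially \cite[Lemma~3.1]{MN21}; we include a proof.

\begin{lem}   \label{lem:list}
 Let $S$ be a non-abelian simple group whose Sylow $p$-subgroups are abelian.
 If $p$ divides $|\Out(S)|$, then we are in one of the following cases:
 \begin{enumerate}[\rm(1)]
  \item $S$ is of Lie type and $p\nmid r\delta d\gamma$;
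  \item $S=\PSL_2(q)$ with $q=p^f$;
  \item $p=2$ and $S=\PSL_2(q)$ with $(q-\eps)_2=4$, or $p=3$ and
   $S=\PSL_3^\eps(q)$ with $(q-\eps)_3=3$, where $\eps=\pm1$.
 \end{enumerate}
\end{lem}

\begin{proof}
For $p=2$, Walter's theorem \cite{Wa69} leaves only the groups in (2) and (3),
together with $J_1$ and $\tw2G_2(q)$, for which $|\Out(S)|$ is odd.

Let $p$ be odd. Then $S$ is of Lie type, since the other non-abelian simple
groups have a $2$-group as outer automorphism group. If $p=r$ we are in (2), as
only $\PSL_2(q)$ has abelian Sylow $r$-subgroups. So assume that $p\ne r$ and
$p\mid\delta d\gamma$. Then either $p=3$ and $S$ is one of $D_4(q)$,
$\tw3D_4(q)$, $E_6(q)$, $\tw2E_6(q)$, or $S=\PSL_k^\eps(q)$ with
$p\mid(k,q-\eps)$. The first four groups contain $G_2(q)$, hence both $\SL_3(q)$
and $\SU_3(q)$, and one of these has non-abelian Sylow $3$-subgroups.

In the remaining case, let $\zeta\in\FF_{q^2}^\times$ have order $(q-\eps)_p$.
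The matrix $\diag(\zeta,\zeta^{-1},1,\dots,1)$ and the permutation matrix of
$(1,2,\dots,p)$ generate a $p$-subgroup of $\SL_k^\eps(q)$ whose derived
subgroup contains $\diag(\zeta,\zeta^{-2},\zeta,1,\dots,1)$. This matrix must be
scalar. So $k=3$ and $\zeta^3=1$, and we are in (3).
\end{proof}

For case (1) we need two basic properties of semisimple classes
\cite[\S3.7]{Ca}. Each semisimple class of $\bH$ meets $\bT$ in exactly one
orbit of $\norm\bH\bT$. Also, as $\bH$ is simply connected, each $F$-stable
semisimple class of $\bH$ meets $H$ in exactly one class of $H$.

\begin{lem}   \label{lem:field}
 Let $S$ be a simple group of Lie type with non-trivial abelian Sylow
 $p$-subgroups. If $p\mid f$ and $p\nmid r\delta d$, then $\vhi^{f/p}$ moves
 some class of $p$-elements of $S$.
\end{lem}

\begin{proof}
Put
$$e=(p-1)f/p,\qquad m=r^e,\qquad n=(m^p-1)_p.$$
Since $m\equiv1\pmod p$, the prime $p$ divides $(m^p-1)/(m-1)$. So $n\nmid m-1$,
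and $m$ has order exactly $p$ modulo $n$.

We first find an element of order $n$ in $H$. The group
$A=\{t\in\bT\mid t^n=1\}$ is a direct product of cyclic groups of order $n$. Let
$W\le\Aut(A)$ be the group induced by $\norm\bH\bT$. The map $F$ induces an
automorphism of $A$ that normalises $W$. This automorphism has $p'$-order,
because $F^{\delta(p-1)}=\vhi^{ep}$ acts on $A$ as $t\mapsto t^{m^p}=t$. By the
properties recalled above, an element of $A$ is $\bH$-conjugate to an element of
$H$ if and only if it is fixed by some member of the coset $WF$.

As $H$ contains an element of order $p$, some $\alpha\in WF$ has
$\cent A\alpha\ne1$. The $p$-part of $\alpha$ lies in $W$, since
$\langle W,F\rangle/W$ is a $p'$-group. So the $p'$-part $\beta$ of $\alpha$
lies in $WF$, and $\cent A\beta\ge\cent A\alpha\ne1$. By coprime action,
$A=\cent A\beta\times[A,\beta]$. Being a non-trivial direct factor of $A$, the
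group $\cent A\beta$ contains an element $t$ of order $n$. This is
$\bH$-conjugate to some $u\in H$.

Now $\vhi^e(t)=t^m$. Hence $\vhi^e(u)$ and $u^m$ are conjugate in $\bH$, and
therefore in $H$. The image $v$ of $u$ in $S$ still has order $n$, as
$p\nmid d$. If $\vhi^{f/p}$ fixed the class of $v$, then so would $\vhi^e$, and
$v$ would be $S$-conjugate to $v^m$. Then $\norm S{\langle v\rangle}/\cent Sv$
would have an element of order $p$. This is impossible, because $\cent Sv$
contains a Sylow $p$-subgroup of $S$.
\end{proof}

\begin{thm}   \label{thm:as}
 Let $G=\Oh{p'}G$ be almost simple, with socle $S$ of order divisible by $p$.
 If $G$ satisfies $(*)$, then $G=S$, and its Sylow $p$-subgroups are abelian.
\end{thm}

\begin{proof}
Since $S$ inherits $(*)$, a Sylow $p$-subgroup $Q$ of $S$ is abelian by (III).
Suppose that $G>S$. Then $p$ divides $|G/S|$, and Lemma~\ref{lem:list} applies.

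In case (1), the cyclic group $\langle\vhi\rangle$ contains a Sylow $p$-subgroup
of $\Out(S)$. Replacing $G$ by a conjugate in $\Aut(S)$, we may assume that
$\vhi^{f/p}\in G$. Then Lemma~\ref{lem:field} contradicts
Lemma~\ref{lem:fusion}.

In cases (2) and (3), $\Out(S)$ has a normal Sylow $p$-subgroup. Indeed, in (2)
the group $\Out(S)$ is abelian, and its Sylow $p$-subgroup consists of field
automorphisms. In (3), $q$ is not a $p$th power, so $p\nmid f\gamma$, and the
Sylow $p$-subgroup is the group of outer diagonal automorphisms, of order $p$.
Thus $G/S$ is a $p$-group, and $G$ fixes every character in $\irr{B_0(S)}$.

Also, $\cent SQ=Q$. In (2) this is immediate, taking for $Q$ the upper
unitriangular matrices. In (3), $Q$ is the image of an absolutely irreducible
extraspecial group of order $p^3$. By Schur's lemma, taking commutators with
this group embeds $\cent SQ$ in $\Hom(Q,\overline\FF_r^{\,\times})$, which has
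order $|Q|$. It follows that for every class $K=g^S$, either $p$ divides $|K|$
or $g$ is a $p$-element. Either way,
$$\theta(1)\,\omega_\theta(K)=|K|\theta(g)\equiv|K|\theta(1)\pmod\fp
  \qquad\text{for all }\theta\in\irr S.$$
By (B1), all irreducible characters of $S$ of $p'$-degree lie in $B_0(S)$. So
they are all fixed by $G$. We compare this with the character tables in
\cite[\S38]{Do} and \cite{SF}.

In case (3), $G$ is $\PGL_2(q)$ or $\PGL_3^\eps(q)$, and so it fuses the $p$
classes of regular unipotent elements of $S$. But $S$ has an irreducible
character of $p'$-degree $(q+\eps)/2$, respectively
$(q+\eps)(q^2+\eps q+1)/3$, that does not take the same value on all these
classes. This is a contradiction.

In case (2), the Steinberg character is the only irreducible character of $S$
of degree divisible by $p$. So $G$ fixes all of $\irr S$, and hence all classes
of $S$. Now $G$ contains a field automorphism given by some
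$1\ne\sigma\in\Aut(\FF_q)$. Taking traces in $\SL_2(q)$, we obtain
$\sigma(a)=\pm a$ for all $a\in\FF_q$. Choose $a$ with $\sigma(a)=-a\ne a$. Then
$\sigma(1+a)=1-a\ne\pm(1+a)$, a final contradiction.
\end{proof}

By Theorems~\ref{thm:red} and~\ref{thm:as}, no group satisfying $(*)$ has
non-abelian Sylow $p$-subgroups. Together with (II), this proves Theorem~A.

\begin{thebibliography}{99}

\bibitem{AGNS}
{\sc A. Arranz, J. G\'omez-Serrano, G. Navarro and A. A. Schaeffer Fry}, On the
Eaton--Moret\'o conjecture for principal blocks of finite groups.
arXiv:2608.16398, 2026.

\bibitem{Br55}
{\sc R. Brauer}, Number theoretical investigations on groups of finite order.
In: \emph{Proceedings of the International Symposium on Algebraic Number Theory
(Tokyo and Nikko, 1955)}, Science Council of Japan, Tokyo, 1956, 55--62.

\bibitem{Ca}
{\sc R. W. Carter}, \emph{Finite Groups of Lie Type: Conjugacy Classes and
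Complex Characters}. Wiley, New York, 1985.

\bibitem{Do}
{\sc L. Dornhoff}, \emph{Group Representation Theory, Part A}. Marcel Dekker,
New York, 1971.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons and R. Solomon}, \emph{The Classification of the
Finite Simple Groups, Number 3}. Amer. Math. Soc., Providence, RI, 1998.

\bibitem{GMT}
{\sc R. M. Guralnick, G. Malle and P. H. Tiep}, Products of conjugacy classes in
finite and algebraic simple groups. \emph{Adv. Math.} {\bf 234} (2013),
618--652.

\bibitem{KM13}
{\sc R. Kessar and G. Malle}, Quasi-isolated blocks and Brauer's height zero
conjecture. \emph{Ann. of Math.} {\bf 178} (2013), 321--384.

\bibitem{KM17}
{\sc R. Kessar and G. Malle}, Brauer's height zero conjecture for quasi-simple
groups. \emph{J. Algebra} {\bf 475} (2017), 43--60.

\bibitem{MN21}
{\sc G. Malle and G. Navarro}, Brauer's height zero conjecture for principal
blocks. \emph{J. reine angew. Math.} {\bf 778} (2021), 119--125;
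arXiv:2102.08270.

\bibitem{MNST}
{\sc G. Malle, G. Navarro, A. A. Schaeffer Fry and P. H. Tiep}, Brauer's height
zero conjecture. \emph{Ann. of Math.} {\bf 200} (2024), 557--608.

\bibitem{Mi86}
{\sc G. O. Michler}, Brauer's conjectures and the classification of finite
simple groups. In: \emph{Representation Theory II}, Lecture Notes in Math. 1178,
Springer, Berlin, 1986, 129--142.

\bibitem{MRS}
{\sc A. Moret\'o, N. Rizo and G. A. L. Souza}, Height zero characters and Galois
automorphisms. arXiv:2511.18535, 2025.

\bibitem{N}
{\sc G. Navarro}, \emph{Characters and Blocks of Finite Groups}. Cambridge
University Press, Cambridge, 1998.

\bibitem{NT}
{\sc G. Navarro and P. H. Tiep}, Brauer's height zero conjecture for the
2-blocks of maximal defect. \emph{J. reine angew. Math.} {\bf 669} (2012),
225--247.

\bibitem{Ru}
{\sc L. Ruhstorfer}, The Alperin--McKay and Brauer's height zero conjecture for
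the prime 2. \emph{Ann. of Math.} {\bf 201} (2025), 379--457.

\bibitem{SF}
{\sc W. A. Simpson and J. S. Frame}, The character tables for $\SL(3,q)$,
$\SU(3,q^2)$, $\PSL(3,q)$, ${\rm PSU}(3,q^2)$. \emph{Canad. J. Math.} {\bf 25}
(1973), 486--494.

\bibitem{Wa69}
{\sc J. H. Walter}, The characterization of finite groups with abelian Sylow
2-subgroups. \emph{Ann. of Math.} {\bf 89} (1969), 405--514.

\end{thebibliography}

\end{document}
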